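# Oracle tuning of trend filtering via ordinary cross-validation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trend filtering as it is used in practice: the tuning parameter is chosen by $K$-fold cross-validation, and the estimate is then refit to all of the data. No guarantee has been available for this procedure. The closest results, due to Chaudhuri and Chatterjee [*Ann. Statist.* **51** (2023)], concern a modified procedure and lose logarithmic factors. We prove that, under Gaussian noise, ordinary cross-validation satisfies an oracle inequality for every polynomial order and every true function. Its average squared error is at most a constant times that of the best estimate on the solution path, plus a remainder that is of order $(\log n)/n$ for any function of bounded variation. In particular, cross-validated trend filtering converges at the minimax rate, with no logarithmic factor, when the $k$th derivative of the true function has bounded variation. The proof adapts an idea of Tibshirani [*Ann. Statist.* **42** (2014) 285–323], that of pairing two $\ell_1$ penalized problems with nearby spline bases. It rests on a new comparison between the risks of trend filtering on different grids, and it also shows that the expected number of knots is controlled by the risk.

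## 1. Introduction.

Consider the nonparametric regression model
$$y_i=f_0(x_i)+\varepsilon_i,\qquad x_i=i/n,\quad i=1,\dots,n,\tag{1}$$
with independent $N(0,\sigma^2)$ errors, and write $\mu_i=f_0(x_i)$. For an integer $k\ge0$, the trend filtering estimate of Kim et al. (2009) is
$$\hat\beta_\lambda=\mathop{\rm argmin}_{\beta\in\mathbb R^n}\ \tfrac12\|y-\beta\|_2^2+\lambda\|D^{(k+1)}\beta\|_1,\tag{2}$$
where $D^{(k+1)}$ takes differences of order $k+1$. We denote its loss by $L(\lambda)=\|\hat\beta_\lambda-\mu\|_2^2$.

Much is known about this loss when $\lambda$ is chosen well. If $f_0^{(k)}$ has bounded variation, then $L(\lambda)/n$ can attain the minimax rate $n^{-(2k+2)/(2k+3)}$ [Mammen and van de Geer (1997), Tibshirani (2014)]. If $f_0$ is a spline with few knots, nearly parametric rates are possible [Guntuboyina et al. (2020), Ortelli and van de Geer (2021)]. These results call for different values of $\lambda$, which depend on unknown quantities.

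In applications, $\lambda$ is usually chosen as follows. Fix $K\ge2$ and form the folds
$$F_v=\{i:2\le i\le n-1,\ i\equiv v\ (\mathrm{mod}\ K)\},\qquad v=1,\dots,K.$$
Let $\hat\beta^{v}_\lambda$ be the trend filtering estimate computed from the observations outside $F_v$. (These inputs are unevenly spaced, and Section 2.1 recalls the definition for that case.) Each held-out observation is predicted by averaging the fitted values at its two neighbors, which gives
$$\mathrm{CV}(\lambda)=\sum_{v=1}^K\sum_{i\in F_v}\Big(y_i-\tfrac12\big(\hat\beta^v_{\lambda,i-1}+\hat\beta^v_{\lambda,i+1}\big)\Big)^2.\tag{3}$$
One takes a minimizer $\hat\lambda$ of (3) over a candidate set $\Lambda$, and reports the full-data estimate $\hat\beta_{\hat\lambda}$. We call this *ordinary cross-validation*. Up to the weighting of the folds, it is the scheme used by the R package `genlasso` [Arnold and Tibshirani (2016)], whose candidates are the breakpoints of the path $\lambda\mapsto\hat\beta_\lambda$.

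### 1.1. Cross-validation and related guarantees.

For linear smoothers, the optimality of cross-validation is classical [Li (1987)]. For nonlinear methods, general oracle inequalities control the estimates trained on the folds, or their average [van der Vaart, Dudoit and van der Laan (2006), Lecué and Mitchell (2012)]. They do not control the refitted estimate without a stability assumption. For the lasso with random design, Chetverikov, Liao and Chernozhukov (2021) handle the refit through the degrees of freedom formula, at the cost of a logarithmic factor. Their sparse eigenvalue conditions exclude spline bases.

The closest work is that of Chaudhuri and Chatterjee (2023), which builds on Chatterjee and Jafarov (2015). These authors point out that no guarantees are available for the version of cross-validation in `genlasso`, and they propose a more tractable one. Their version selects a separate tuning parameter for each fold, glues the resulting predictions together, and then finds the full-data estimate closest to the glued vector. Under sub-Gaussian errors, they show that it attains the two rates described above, up to powers of $\log n$.

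### 1.2. Summary of results.

This leaves two questions. Does ordinary cross-validation work for trend filtering? If so, does it compete with the best value of $\lambda$ for each individual $f_0$? We answer both. Define
$$\Delta^2=\sum_{i=1}^{n-1}(\mu_{i+1}-\mu_i)^2 .$$
With constants $C$ that depend only on $k$ and $K$, we prove that:

- for every $f_0$, ordinary cross-validation over all $\lambda\ge0$, or over zero and the breakpoints of the path, satisfies
$$\mathbb E\,L(\hat\lambda)\le C\Big(\mathbb E\inf_{\lambda\ge0}L(\lambda)+\Delta^2+\sigma^2\log n\Big),$$
and a corresponding bound holds with high probability (Corollary 1);
- if $f_0^{(k)}$ has bounded variation, the cross-validated estimate converges at exactly the minimax rate (Corollary 2);
- for every $f_0$ and $\lambda>0$, the expected number of knots of $\hat\beta_\lambda$ is at most $C(\mathbb EL(\lambda)/\sigma^2+\log n)$ (Theorem 1).

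The term $\Delta^2$ accounts for features of $f_0$ that cannot be seen from neighboring inputs. It cannot be removed, as we show in Section 5, but it is usually negligible. It is at most $\mathrm{TV}(f_0)^2$. For a Hölder function of exponent $\alpha\le1$ it is $O(n^{1-2\alpha})$, which is of smaller order than the minimax loss $n^{1/(2\alpha+1)}$.

### 1.3. Why a pairing argument?

Tibshirani (2014) derived the rate of trend filtering without analyzing it directly. He wrote trend filtering and locally adaptive regression splines as lasso problems with nearby basis matrices, tied their fitted values together, and let one estimator inherit the rate of the other. Our problem has the same shape. Cross-validation measures the accuracy of the fold estimates, and the refit must inherit this accuracy, although it uses a different basis.

Two new difficulties arise. First, an oracle inequality permits no bound on the total variation of $f_0^{(k)}$, so the change of basis must be local and must not increase the penalty at all. Second, the two problems have different effective noise levels. This produces noise terms in the pairing, and bounding them by a union bound over knot locations costs a factor of $\log n$. We avoid that factor by showing that the two estimates can differ in a complicated way only where their knots form one of two patterns, and that the number of such places is controlled by the risks.

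The paper is organized as follows. Section 2 gives the change of basis and a deterministic regularity lemma. Section 3 relates knots to risk. Section 4 compares the full-data and fold estimates, Section 5 derives the oracle inequality and the rate of convergence, and Section 6 discusses extensions. Proofs of the lemmas are in the Appendix.

## 2. Trend filtering on a thinned grid.

Throughout, $n\ge(k+2)K+2$ and $\|\cdot\|$ is the Euclidean norm. The letters $c,C$ denote positive constants that depend only on $k$ and $K$, and may change from line to line. By rescaling, we take $\sigma=1$ except in the statements of Section 5.

### 2.1. Falling factorial form.

A *grid* is a set of integers $1=z_1<\dots<z_m=n$ with gaps at most 2. The full set of indices is a grid, and so is the complement of each fold. For $g\in\mathbb R^m$, put $g^{[0]}=g$ and
$$g^{[j]}_i=\frac{g^{[j-1]}_{i+1}-g^{[j-1]}_i}{(z_{i+j}-z_i)/j}\quad(1\le j\le k),\qquad (Dg)_i=g_i^{[k+1]}=g^{[k]}_{i+1}-g^{[k]}_i.\tag{4}$$
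For $j\le k$, the entry $g_i^{[j]}$ is $j!$ times a divided difference of order $j$. All denominators in (4) lie in $[1,2]$. We regard the $i$th entry of each of these vectors as located at $z_i$.

Trend filtering on the grid is (2) with this operator $D$ and with the observations on the grid [Wang, Smola and Tibshirani (2014)]. Let $\hat\beta$ be the solution at some $\lambda>0$, and write
$$e=\hat\beta-\mu,\qquad R=\mathbb E\|e\|^2,$$
where $\mu$ and $\varepsilon$ are restricted to the grid. A *knot* is an index $j$ with $(D\hat\beta)_j\neq0$, and its *sign* is the sign of this entry. The optimality conditions are
$$\varepsilon-e=D^Tu,\qquad \|u\|_\infty\le\lambda,\qquad u_j=\lambda\,\mathrm{sign}(D\hat\beta)_j\ \text{ at each knot }j.\tag{5}$$
The map $y\mapsto\hat\beta$ is 1-Lipschitz. By Tibshirani and Taylor (2011, 2012),
$$\mathrm{df}:=\mathbb E\langle\varepsilon,\hat\beta\rangle=\mathbb E[\text{number of knots}]+k+1.\tag{6}$$

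The falling factorial basis of Tibshirani (2014) consists of the polynomials of degree at most $k$ and the vectors
$$(h_j)_i=\pi_j(z_i)\,1\{i>j\},\qquad \pi_j(x)=\frac1{k!}\prod_{l=1}^k(x-z_{j+l}),\qquad j=1,\dots,m-k-1.$$
The vector $Dh_j$ is the $j$th coordinate vector. Hence (5) gives
$$\Big\langle\sum_jc_jh_j,\ \varepsilon-e\Big\rangle=\sum_jc_ju_j.\tag{7}$$
If $\sum_jc_j\pi_j=0$, then $\sum_jc_jh_j$ is supported between the smallest and largest indices in the sum. This is our source of local test vectors.

### 2.2. Moving between grids.

Primes will refer to a second grid $z'$. The following map keeps the falling factorial coefficients of a vector, and replaces each basis function by a mixture of nearby ones.

**Lemma 1.** *There is a linear map $S$, from vectors on $z'$ to vectors on $z$, such that:*

(a) *$|S_{ij}|\le C$, and $S_{ij}=0$ if $|z_i-z'_j|>C$;*

(b) *$S$ reproduces constants and, if $k\ge1$, linear functions;*

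(c) *$DS=\Gamma D'$, where $\Gamma$ has nonnegative entries, column sums at most 1, and $\Gamma_{ij}=0$ if $|z_i-z'_j|>C$.*

It follows that, for every vector $b$ on $z'$,
$$\|DSb\|_1\le\|D'b\|_1,\qquad\|Sb\|\le C\|b\|,\qquad\|\mu-S\mu'\|\le C\Delta.\tag{8}$$
When the grids coincide, the identity has properties (a)–(c).

### 2.3. Vectors with few sign changes.

An *interval* $I$ is a set of consecutive integers. For odd $a$, we write $aI$ for the concentric interval that is $a$ times as long. Define
$$\mathrm{av}_I(g)=\frac1{|I|}\sum_{z_i\in I}|g_i|,\qquad V_I(g)=\max_{z_i\in I}|g_i|+\sum_{z_i,z_{i+1}\in I}|g_{i+1}-g_i|.$$
Sign changes are counted after deleting zeros.

**Lemma 2.** *Let $0\le a\le k$ and $3I\subseteq[1,n]$. If $Dg$ has at most $k-a$ sign changes on $3I$, then $V_I(g^{[a]})\le C\,\mathrm{av}_{3I}(g^{[a]})$.*

The case $a=0$ says that a narrow spike in $g$ requires $k+1$ sign changes in $Dg$. This is a quantitative form of the classical fact that a compactly supported spline of degree $k$ needs $k+2$ knots [Schumaker (2007)]. A related count governs the logarithmic factors in spline regression [Shen, Han and Han (2022)].

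To see why $V_I$ is useful, let $Z_I$ be $|I|^{-1/2}$ times the largest absolute sum of the errors over a subinterval of $I$. Summation by parts and Lévy's maximal inequality give
$$\Big|\sum_{z_i\in I}\varepsilon_ig_i\Big|\le Z_I|I|^{1/2}V_I(g),\qquad\mathbb E\exp(cZ_I^2)\le2.\tag{9}$$

## 3. Knots and risk.

A *dyadic* interval is one that meets $[1,n]$ and is obtained by repeatedly halving $\{1,\dots,2^{\lceil\log_2n\rceil}\}$. A *tree* is a set of dyadic intervals that contains the ancestors of each of its members. Put $I^*=\kappa I$, where $\kappa$ is a sufficiently large odd constant depending on $k$. We call $I$ *interior* if $I^*\subseteq[1,n]$. All but $C\log n$ dyadic intervals are interior.

### 3.1. Knots of opposite signs.

The tuning parameter defines a length scale $\rho=\max\{1,\lambda^{2/(2k+1)}\}$. Above this scale the penalty cannot suppress the noise. Well below it, knots of opposite signs rarely occur together.

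**Lemma 3.** (a) *We have $n/\rho\le C(R+1)$.*

(b) *For $0<\delta\le1/2$, the expected number of interior dyadic intervals $I$ for which $11I$ contains knots of both signs is at most $C\{\delta R+n/(\delta\rho)\}$.*

Part (a) is a local version of the noise barrier of Bellec (2018).

### 3.2. Clusters of knots.

A *cluster* is a set of $\lfloor k/2\rfloor+1$ knots of the same sign, no two of which have adjacent indices. Let $p_I$ be the probability that $11I$ contains a cluster.

**Lemma 4.** *Summing over all dyadic intervals, $\sum_Ip_I^2\le C(R+\mathrm{df}+\log n)$.*

The reason is that a cluster imposes a sign constraint on a local average of the residuals at every larger scale. The noise violates a fixed fraction of these constraints, and the error $e$ has to correct the violations. For this argument, the location of the cluster must not be freely chosen by the noise. The square in $p_I^2$ lets an independent copy of the estimate choose the location.

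### 3.3. The noise terms.

Consider two trend filtering problems for the same $\mu$, on grids $z,z'$, with parameters $\lambda,\lambda'$ and *independent* errors $\varepsilon,\varepsilon'$. Let $S$ and $S'$ be maps as in Lemma 1, one in each direction, and set
$$g=\hat\beta-S\hat\beta',\qquad g'=\hat\beta'-S'\hat\beta.\tag{10}$$
Call a dyadic interval $I$ *irregular* if at least one of the following holds:

- $I$ is not interior;
- one of the two estimates has knots of both signs in $11I$;
- each of the two estimates has a cluster in $11I$.

The irregular intervals form a nonempty tree. Let $M$ be its size. By Lemma 3(b) and independence, for $0<\delta\le1/2$,
$$\mathbb EM\le C\Big(\log n+\delta R+\frac n{\delta\rho}+R'+\frac n{\rho'}\Big)+\sum_Ip_Ip_I'.\tag{11}$$

**Lemma 5.** *We have*
$$\mathbb E|\langle\varepsilon,g\rangle|+\mathbb E|\langle\varepsilon',g'\rangle|\le C\sqrt{\mathbb EM}\,\sqrt{R+R'+\Delta^2}.$$
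*If $z=z'$ and both maps are the identity, the term $\Delta^2$ can be omitted.*

### 3.4. Degrees of freedom.

Our first application pairs a problem with a copy of itself.

**Theorem 1.** *For every grid, every $\mu$ and every $\lambda>0$,*
$$\mathrm{df}\le C(R+\log n).$$
*Consequently, $\sum_Ip_I^2\le C(R+\log n)$.*

*Proof.* Take $z'=z$, $\lambda'=\lambda$ and identity maps. Using $\delta=1/2$ in (11), Lemmas 3(a) and 4 give $\mathbb EM\le C(R+\mathrm{df}+\log n)$. Since $\hat\beta'$ is independent of $\varepsilon$, Lemma 5 gives
$$\mathrm{df}=\mathbb E\langle\varepsilon,g\rangle\le C\sqrt{R\,(R+\mathrm{df}+\log n)}\le\tfrac12\mathrm{df}+C(R+\log n).$$
This proves the first claim. The second then follows from Lemma 4. ∎

## 4. Comparison to the fold estimates.

### 4.1. Pairing two grids.

We now show that thinning the grid, or changing $\lambda$ by a constant factor, changes the risk by at most a constant factor and an additive remainder.

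**Theorem 2.** *For any two grids, any $\mu$, and any $\lambda,\lambda'>0$ with $1/2\le\lambda/\lambda'\le2$,*
$$R\le C(R'+\Delta^2+\log n).$$

*Proof.* Each risk depends only on the law of its own errors, so we may take $\varepsilon$ and $\varepsilon'$ independent. By (5) and (8),
$$\lambda^{-1}\langle\varepsilon-e,g\rangle\ge\|D\hat\beta\|_1-\|DS\hat\beta'\|_1\ge\|D\hat\beta\|_1-\|D'\hat\beta'\|_1.$$
The same inequality holds with the two problems exchanged. When we add the two, the penalties cancel:
$$\langle\varepsilon-e,g\rangle+(\lambda/\lambda')\langle\varepsilon'-e',g'\rangle\ge0.$$
By (8), we have $\|g-e\|\le C(\|e'\|+\Delta)$ and $\|g'\|\le C(\|e\|+\|e'\|+\Delta)$. Therefore
$$\|e\|^2\le C(\|e'\|+\Delta)(\|e\|+\|e'\|+\Delta)+|\langle\varepsilon,g\rangle|+2|\langle\varepsilon',g'\rangle|.$$

Put $B=R+\Delta^2+\log n$ and $B'=R'+\Delta^2+\log n$. We may assume $B\ge B'$. Taking expectations and applying Lemma 5, we obtain $B\le C\sqrt{B(B'+\mathbb EM)}$, that is,
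$$B\le C(B'+\mathbb EM).\tag{12}$$

It remains to bound the terms in (11). The scales $\rho$ and $\rho'$ are comparable, so Lemma 3(a), applied to the second problem, bounds both $n/\rho$ and $n/\rho'$ by $CB'$. By Cauchy–Schwarz and Theorem 1,
$$\sum_Ip_Ip_I'\le C\sqrt{BB'}\le C(\delta B+B'/\delta).$$
Thus $\mathbb EM\le C(\delta B+B'/\delta)$, with $C$ independent of $\delta$. For a small enough constant $\delta$, (12) now gives $B\le CB'$. ∎

*Remark.* Theorems 1 and 2 have no counterparts for general lasso problems. Consider soft-thresholding with $\mu=0$ and $\lambda=\sqrt{\log n}$. The ratio $\mathrm{df}/R$ is of order $\log n$. Halving $\lambda$ raises the risk from $n^{1/2}$ to $n^{7/8}$, up to logarithmic factors.

### 4.2. Held-out error.

Cross-validation sees a fold estimate only through the averages in (3). For a vector $b$ on the complement of $F_v$, let $Q_vb$ be the vector of these averages at the points of $F_v$. The operator $Q_v$ has norm at most 1 and a nontrivial null space. The next lemma shows that the error of the estimate cannot concentrate in that null space.

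**Lemma 6.** *On the complement of $F_v$, for every $\mu$ and $\lambda>0$,*
$$R\le C\big(\mathbb E\|Q_ve\|^2+\Delta^2+1\big).$$

## 5. Rates of convergence.

### 5.1. Oracle inequality.

We first show that the whole cross-validation curve follows the loss curve of the refitted estimate.

**Theorem 3.** *Assume the model (1), with $f_0$ arbitrary. Let $t\ge0$ and $\tau^2=\Delta^2+\sigma^2(\log n+t)$. With probability at least $1-e^{-t}$, simultaneously for all $\lambda\ge0$,*
$$cL(\lambda)-C\tau^2\le\mathrm{CV}(\lambda)-\sum_{i=2}^{n-1}\varepsilon_i^2\le CL(\lambda)+C\tau^2,\tag{13}$$
*and*
$$L(\lambda')\le C\{L(\lambda)+\tau^2\}\qquad\text{for all }\lambda'\in[\lambda/2,2\lambda].\tag{14}$$

*Proof.* Take $\sigma=1$. Let $R(\lambda)=\mathbb EL(\lambda)$, and let $d_v(\lambda)=Q_v\hat\beta^v_\lambda-\mu_{F_v}$ be the prediction error on fold $v$. Then
$$\mathrm{CV}(\lambda)-\sum_{i=2}^{n-1}\varepsilon_i^2=\sum_v\big\{\|d_v(\lambda)\|^2-2\langle\varepsilon_{F_v},d_v(\lambda)\rangle\big\}.\tag{15}$$
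We have $\|Q_v\mu-\mu_{F_v}\|\le\Delta$. So Lemma 6 and Theorem 2, used in both directions, give
$$c\{R(\lambda)+\tau^2\}\le\mathbb E\|d_v(\lambda)\|^2+\tau^2\le C\{R(\lambda)+\tau^2\}.\tag{16}$$
This extends to $\lambda=0$ by continuity.

Next we reduce to finitely many values of $\lambda$. On any grid, adding the optimality inequalities at $\lambda$ and $\lambda'$ gives
$$\|\hat\beta_\lambda-\hat\beta_{\lambda'}\|^2\le|\lambda-\lambda'|\,\|D(\hat\beta_\lambda-\hat\beta_{\lambda'})\|_1.$$
Hence every path is $C\sqrt n$-Lipschitz in $\lambda$, and so are the square roots of the expectations in (16). On the event $\|\varepsilon\|\le Cn\tau$, the residual from the least squares polynomial of degree $k$ has norm at most $Cn\tau$. Since $\|h_j\|\le n^{k+1/2}$, (5) and (7) show that on this event every path is constant beyond $\bar\lambda=Cn^{k+2}\tau$. Take a net of $[0,\bar\lambda]$ with spacing $n^{-2}$. It has at most $\exp(C\tau^2)$ points.

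At a fixed $\lambda$, both $\sqrt{L(\lambda)}$ and $\|d_v(\lambda)\|$ are nonnegative 1-Lipschitz functions of $\varepsilon$. By Gaussian concentration, each differs from its root mean square by more than $1+s$ with probability at most $2e^{-s^2/2}$. Also, $\varepsilon_{F_v}$ is independent of $d_v(\lambda)$, so their inner product is conditionally $N(0,\|d_v(\lambda)\|^2)$.

A union bound over the net, followed by the Lipschitz bound in $\lambda$, now gives an event of probability at least $1-e^{-t}$ on which $\|\varepsilon\|\le Cn\tau$ and, for all $v$ and all $\lambda\le\bar\lambda$,
$$\big|\sqrt{L(\lambda)}-\sqrt{R(\lambda)}\big|\le C\tau,\qquad\Big|\|d_v(\lambda)\|-\sqrt{\mathbb E\|d_v(\lambda)\|^2}\Big|\le C\tau,$$
$$|\langle\varepsilon_{F_v},d_v(\lambda)\rangle|\le C\tau\big(\|d_v(\lambda)\|+\tau\big).$$
Together with (15) and (16), these bounds give (13). The first of them, with Theorem 2, gives (14). Values above $\bar\lambda$ can be replaced by $\bar\lambda$, which changes no estimate and keeps the ratio in (14) within $[1/2,2]$. ∎

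Because (13) is uniform in $\lambda$, the candidate set may depend on the data in any way.

**Corollary 1.** *Let $\hat\lambda$ minimize (3) over a possibly random set $\Lambda\subseteq[0,\infty)$. For every $t\ge0$, with probability at least $1-e^{-t}$,*
$$L(\hat\lambda)\le C\Big\{\inf_{\lambda\in\Lambda}L(\lambda)+\Delta^2+\sigma^2(\log n+t)\Big\}.\tag{17}$$
*If $\Lambda$ contains zero and the breakpoints of the path, or zero and all integer powers of 2, then the infimum may be taken over all $\lambda\ge0$. In these cases,*
$$\mathbb EL(\hat\lambda)\le C\Big\{\mathbb E\inf_{\lambda\ge0}L(\lambda)+\Delta^2+\sigma^2\log n\Big\}.$$

*Proof.* The bound (17) follows from (13), and the claim about powers of 2 follows from (14).

For the breakpoints, recall that the path is piecewise linear [Tibshirani and Taylor (2011)]. Given $\lambda>0$, let $\lambda_-$ be the largest breakpoint not exceeding $\lambda$, or zero if there is none. If $\lambda_-\ge\lambda/2$, apply (14). Otherwise the path is linear on $[\lambda_-,\lambda]$, which contains $\lambda/2$. Extrapolation gives
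$$\sqrt{L(\lambda_-)}\le2\sqrt{L(\lambda/2)}+\sqrt{L(\lambda)},$$
and (14) applies again. In both cases $L(\lambda_-)\le C\{L(\lambda)+\tau^2\}$.

Integrating the tail bound over $t$ gives the last statement. ∎

*Remark.* The term $\Delta^2$ in (17) is necessary. Fix a large $n$, and let $\mu$ be a single spike of height $H$ in the middle of the domain. Let $\Lambda$ consist of zero and one value so large that all fits are polynomials. As $H\to\infty$, the ratio $\mathrm{CV}/H^2$ tends to $3/2$ at the first candidate and to $1+O(1/n)$ at the second. Cross-validation therefore picks the second, with loss about $H^2=\Delta^2/2$, whereas $L(0)=\|\varepsilon\|^2$.

### 5.2. Minimax convergence rate.

Any bound for optimally tuned trend filtering now passes to the cross-validated estimate. In our scaling, Corollary 1 of Tibshirani (2014) states that if $\mathrm{TV}(f_0^{(k)})<\infty$ and $\lambda=\Theta(n^{k+1/(2k+3)})$, then $L(\lambda)/n=O_{\mathbb P}(n^{-(2k+2)/(2k+3)})$. For such a function, $\Delta\le\mathrm{TV}(f_0)<\infty$. Combining this with (17) gives the following.

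**Corollary 2.** *Suppose that $f_0$ is $k$ times weakly differentiable and $\mathrm{TV}(f_0^{(k)})<\infty$. Let $\Lambda$ be as in the second part of Corollary 1, or let it contain a value of order $n^{k+1/(2k+3)}$. Then*
$$\frac1n\sum_{i=1}^n\big(\hat\beta_{\hat\lambda,i}-f_0(x_i)\big)^2=O_{\mathbb P}\big(n^{-(2k+2)/(2k+3)}\big).$$
*Thus ordinary cross-validation attains the minimax rate.*

In the same way, the nearly parametric bounds of Guntuboyina et al. (2020) and Ortelli and van de Geer (2021) for the penalized estimate carry over under their respective conditions. The only costs are a constant factor and the remainder in (17).

## 6. Extensions and discussion.

We have shown that the usual way of tuning trend filtering needs no modification. It matches the best point on the path up to a constant factor and a small remainder, without knowledge of $\sigma$ or of the smoothness of $f_0$.

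### 6.1. Other conventions, and choosing the order.

Some implementations divide the squared error in (2) by the number of observations. This amounts to using $a_v\lambda$ on fold $v$, with $a_v\in[1/2,1]$. Theorem 2 allows this ratio, so the results of Section 5 are unchanged. The folds in (3) may also be given weights that are bounded above and below, since our bounds hold fold by fold.

The quantity subtracted in (13) does not depend on $k$. So we may minimize (3) jointly over $\lambda$ and $k\in\{0,\dots,k_{\max}\}$. By a union bound, (17) then holds with the infimum taken over both, and with $C$ depending on $k_{\max}$ and $K$.

### 6.2. Limitations.

We have assumed Gaussian errors, which enter through (6), concentration, and the lower bounds in Lemmas 4 and 6. The modified procedure of Chaudhuri and Chatterjee (2023) is covered for all sub-Gaussian errors. Our constants depend on $K$, so leave-one-out cross-validation is not included, and we do not claim a leading constant close to 1. Unevenly spaced inputs and trend filtering on graphs are not treated here.

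## Appendix: Proofs of the lemmas.

We use one consequence of the Hardy–Littlewood maximal inequality on $\ell_2(\mathbb Z)$. If the intervals $I$ in a family have pairwise disjoint subsets of sizes at least $|I|/2$, then
$$\sum_I|I|\,\mathrm{av}_{I^*}(g)^2\le C\|g\|^2.\tag{18}$$
Indeed, $\mathrm{av}_{I^*}(g)$ is at most the uncentered maximal function of $g$ at every point of $I$.

### A.1. Proof of Lemma 1.

For $t\in\mathbb Z$, define the unit-grid functions
$$\bar\pi_t(x)=\frac1{k!}\prod_{l=1}^k(x-t-l),\qquad\bar h_t(x)=\bar\pi_t(x)1\{x>t\}.$$
For a polynomial $q$, let $(Aq)(x)$ be the average of $q(x-d)$ over the integers $|d|\le w$. We claim that if $w$ is a large enough constant, then for every $j$ there is a probability vector $\nu_j$ on $\{t:|t-z_j'|\le w\}$ with
$$A\pi_j'=\sum_t\nu_j(t)\bar\pi_t.\tag{19}$$

Use the variable $\xi=(x-z'_j)/w$. Both $w^{-k}\pi'_j(x-d)$ and $w^{-k}\bar\pi_{z_j'+d}(x)$ equal $(\xi-d/w)^k/k!$, up to coefficients of size $O(1/w)$. So uniform weights satisfy (19), divided by $w^k$, up to an error $O(1/w)$.

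To correct this error, split the range of $t$ into $k+1$ nearly equal consecutive groups. As $w\to\infty$, the group averages of $w^{-k}\bar\pi_t$ converge to $k+1$ distinct translates of one polynomial of degree exactly $k$. Such translates form a basis, by Taylor expansion and the Vandermonde determinant. The error is therefore a combination of the group averages with coefficients $O(1/w)$. For large $w$, the corrected weights remain nonnegative. Comparing leading coefficients shows that they sum to 1. This proves (19).

Write $b=q+\sum_j\alpha_jh_j'$, with $q$ a polynomial of degree at most $k$ and $\alpha=D'b$. Define $Sb$ as the restriction to $z$ of
$$Aq+\sum_j\alpha_j\sum_t\nu_j(t)\bar h_t.$$
Property (b) holds because $A$ reproduces linear functions.

For (a), fix $x\in[1,n]$ and choose $j_0\le m'-k$ with $|z'_{j_0}-x|\le C$. The polynomial $q_0=q+\sum_{j<j_0}\alpha_j\pi'_j$ interpolates $b$ at $z'_{j_0},\dots,z'_{j_0+k}$. By (19),
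$$(Sb)(x)=(Aq_0)(x)+\sum_{j\ge j_0}\alpha_j\sum_t\nu_j(t)\bar h_t(x)+\sum_{j<j_0}\alpha_j\sum_t\nu_j(t)(\bar h_t-\bar\pi_t)(x).$$
Terms with $|z_j'-x|>C$ vanish. The remaining terms are bounded combinations of entries of $b$ near $x$.

For (c), we use the refinement property of divided differences [see de Boor (2005)]: a divided difference on a subset of an increasing sequence of nodes is a convex combination of divided differences of the same order on consecutive nodes. On $\mathbb Z$, the $k$th differences of $\bar h_t$ lie in $\{0,1\}$ and its $(k+1)$st differences are nonnegative. After restriction to $z$, we therefore have $0\le\bar h_t^{[k]}\le1$ and $D\bar h_t\ge0$. The entries of $D\bar h_t$ telescope to at most 1. They vanish at distance more than $C$ from $t$, where $\bar h_t$ is locally a polynomial. Take the $j$th column of $\Gamma$ to be $\sum_t\nu_j(t)D\bar h_t$. ∎

### A.2. Proof of Lemma 2.

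Put $\ell=|I|$, $q=k+1-a$, $f_j=g^{[a+j]}$ and $\bar f=\mathrm{av}_{3I}(f_0)$. The hypothesis says that $f_q$ has at most $q-1$ sign changes on $3I$. The claim is trivial for bounded $\ell$, so assume that $\ell$ is large, and set $d=\lfloor\ell/(4q)\rfloor$.

We first show that, for $j<q$, any run of $d$ consecutive indices located in $3I$ contains an index where $f_j\le C\bar f\ell^{-j}$, and one where $f_j\ge-C\bar f\ell^{-j}$. Suppose that $f_j$ has constant sign and magnitude at least $\theta$ on the run. If $j\ge1$, then $f_{j-1}$ is monotone there, with increments at least $\theta$ in magnitude. So $f_{j-1}$ has constant sign and magnitude at least $c\theta\ell$ on the first or the last quarter of the run. Iterating, $|f_0|\ge c\theta\ell^j$ on $c\ell$ indices. Hence $\theta\le C\bar f\ell^{-j}$.

Now suppose that $f_0(i_0)=H$ at an index located in $I$, where $H$ exceeds a sufficiently large multiple of $\bar f$. We claim that for each $j=0,\dots,q$ there are $j+1$ indices, within $jd$ of $i_0$, at which $f_j$ alternates in sign, starting with a positive value, and has magnitude at least $H(4\ell)^{-j}$.

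This is clear for $j=0$. Given such indices for $j<q$, apply the preceding observation to the next run of $d$ indices on each side. On the left, add an index where $f_j\le C\bar f\ell^{-j}$. On the right, add one where $(-1)^jf_j\le C\bar f\ell^{-j}$. The $j+2$ increments of $f_j$ between successive chosen indices alternate in sign and have magnitude at least $H(4\ell)^{-j}/2$. By (4), each increment is a sum of at most $\ell$ entries of $f_{j+1}$, with weights in $[1,2]$. Choosing one entry of the appropriate sign and largest magnitude from each sum proves the claim for $j+1$.

At $j=q$ we obtain $q$ sign changes, a contradiction. The same argument applies to $-g$, so $|f_0|\le C\bar f$ on $I$.

Finally, taking differences lowers the number of sign changes by at most one. Thus $f_1$ has at most $2q-2$ sign changes on $I$, and $f_0$ has at most $2q-1$ monotone pieces there. This bounds its variation. ∎

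### A.3. Proof of Lemma 3.

Fix an index $j$ and an integer $d$ larger than a suitable constant. Put $t_l=j+ld$ for $l=1,\dots,k+1$. In the variable $\xi=(x-z_j)/d$,
$$d^{-k}\pi_{t_l}=(\xi-\xi_l)^k/k!+O(1/d),$$
where the $\xi_l$ are bounded and at least 1 apart. These polynomials form a uniformly well-conditioned basis of the polynomials of degree at most $k$.

(a) We can write $\pi_j=\sum_lc_l\pi_{t_l}$ with $\sum_l|c_l|\le C$. The vector $b=h_j-\sum_lc_lh_{t_l}$ is supported on the indices in $(j,t_{k+1}]$. It equals $h_j$ on $(j,t_1]$, so $\|b\|\ge cd^{k+1/2}$. Take $d=\lceil C\rho\rceil$ with $C$ large. Then (7) gives
$$|\langle b,\varepsilon-e\rangle|\le C\lambda\le\|b\|/2.$$
Since $\langle b,\varepsilon\rangle/\|b\|$ is standard normal, the expected squared error on the support of $b$ is at least $1/4$. There are at least $cn/\rho-C$ such vectors with disjoint supports, which proves (a).

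(b) Let $I$ be interior with $|I|=\ell$, and suppose that $11I$ contains knots $j'<j$ of opposite signs. Take $d=C_1\ell$. The coefficients of $d^{-k}(\pi_{j'}-\pi_j)$ are $O(1/C_1)$. So for a large integer $C_1$, we can write $\pi_{j'}-\pi_j=\sum_lc_l\pi_{t_l}$ with $\sum_l|c_l|\le1$.

The vector $b=h_{j'}-h_j-\sum_lc_lh_{t_l}$ is supported in $I^*$, if $\kappa$ is large. Each $h_t$ is nondecreasing, so $V_{I^*}(b)\le C\ell^k$. By (7) and (9),
$$\lambda\le|\langle b,\varepsilon-e\rangle|\le C\ell^{k+1/2}\big(Z_{I^*}+\|e_{I^*}\|\big).$$
If $\ell\le\delta\rho$, then $\rho>1$, and this forces $Z_{I^*}^2\ge c\rho/\ell$ or $\|e_{I^*}\|^2\ge c\rho/\ell$.

At a fixed length, the intervals $I^*$ have bounded overlap. By Markov's inequality and $\mathbb EZ_{I^*}^4\le C$, the expected number of such $I$ of length $\ell$ is at most
$$C\frac n\ell\Big(\frac\ell\rho\Big)^2+C\frac\ell\rho R=C\frac\ell\rho\Big(\frac n\rho+R\Big).$$
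Summing over dyadic $\ell\le\delta\rho$ gives $C\delta(n/\rho+R)$. There are at most $2n/(\delta\rho)$ interior dyadic intervals of greater length. ∎

### A.4. Proof of Lemma 4.

For an interior dyadic interval $J$, let $\mathcal B_J$ be the set of nonnegative vectors $b$, supported in $J^*$, such that
$$\sum_ib_i=|J|^{1/2},\qquad V_{J^*}(b)\le C_0|J|^{-1/2}.$$
Here $C_0$ is a large constant. This set is nonempty, since it contains a vector that is constant on $J^*$. Define $Y_J(w)=\min_{b\in\mathcal B_J}\langle b,w\rangle$.

*Step 1: a cluster constrains the residuals.* Suppose that $21J$ contains a cluster of sign $s$, and put $s'=(-1)^{k+1}s$. We show that
$$Y_J\big(s'(\varepsilon-e)\big)\le0.\tag{20}$$

Choose indices $t_0<\dots<t_{k+1}$ as follows. Let $t_k,t_{k-2},\dots$ be the knots of the cluster. Put $t_{l-1}=t_l-1$ for each $l=k,k-2,\dots$ with $l\ge1$, and put $t_{k+1}=t_k+|J|$. The $k+2$ polynomials $\pi_{t_l}$ satisfy a nontrivial relation $\sum_lc_l\pi_{t_l}=0$. Their leading coefficients are equal, so $\sum_lc_l=0$. The vector $b=\sum_lc_lh_{t_l}$ is nonzero and supported in $J^*$. It is a discrete B-spline [Schumaker (2007), Tibshirani (2022)], and we derive the properties that we need.

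A nonzero sequence that vanishes at both ends gains at least one sign change when it is differenced. But $Db$ has at most $k+2$ nonzero entries. Hence $b$ has no sign change, its first difference has exactly one, and the $c_l$ alternate strictly in sign. We may therefore take $b$ nonnegative and unimodal, and then $(-1)^lc_l>0$.

If $|J|\ge3$, take an interval $I$ of length $\lfloor|J|/3\rfloor$ containing the location of the maximum of $b$. The interval $3I$ cannot contain both $z_{t_k}$ and $z_{t_{k+1}}$, so $Db$ has at most $k$ sign changes on it. Lemma 2 gives $\max_ib_i\le C\sum_ib_i/|J|$, and this bound is trivial for $|J|<3$. By unimodality, a positive multiple of $b$ belongs to $\mathcal B_J$.

By (7), $\langle b,\varepsilon-e\rangle=\sum_lc_l(u_{t_l}-s\lambda)$. The terms belonging to the cluster vanish. In every other term, $c_l$ has sign $(-1)^{k+1}$ and $s(u_{t_l}-s\lambda)\le0$. This proves (20).

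*Step 2: the noise violates many constraints.* On $J^*$, split $\varepsilon$ into its mean $\bar\varepsilon$ and a centered vector, which are independent. For every $b\in\mathcal B_J$, the mean contributes $|J|^{1/2}\bar\varepsilon$ to $\langle b,\varepsilon\rangle$. This is a centered normal variable with variance at least $1/\kappa$. The largest absolute contribution of the centered vector is at most $CZ_{J^*}$, and so has bounded expectation. It follows that $\mathbb P(Y_J(\varepsilon)\ge1)\ge c$.

For a fixed tree $U$, let $U^\circ$ consist of its interior members that have at most one child in $U$. Fewer than half the nodes of a binary tree have two children, so $|U^\circ|\ge|U|/2-C\log n$. Define
$$\Phi_U(w)=\Big(\sum_{J\in U^\circ}Y_J(w)_+^2\Big)^{1/2}.$$
Assign to each $J\in U^\circ$ a child that is not in $U$, or $J$ itself if it is a singleton. These sets are pairwise disjoint. Since
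$$|Y_J(w)-Y_J(\tilde w)|\le C|J|^{1/2}\mathrm{av}_{J^*}(w-\tilde w),$$
inequality (18) shows that $\Phi_U$ is $C$-Lipschitz. By Jensen's inequality, $\mathbb E\Phi_U(\varepsilon)\ge c|U^\circ|^{1/2}$. Gaussian concentration now gives, whenever $|U|\ge C\log n$,
$$\mathbb P\big(\Phi_U(s'\varepsilon)\le c|U|^{1/2}\big)\le e^{-c_1|U|}.\tag{21}$$

*Step 3: an independent copy limits the choice of tree.* Let $\tilde\beta$ be an independent copy of $\hat\beta$, with $N$ knots. For $s=\pm1$, let $T_s$ be the set of dyadic $J$ such that $J$ contains a knot of $\tilde\beta$ and $21J$ contains a cluster of $\hat\beta$ of sign $s$. This set is a tree. If both estimates have a cluster in $11I$, then $11I$ contains a member of $T_1\cup T_{-1}$ of length $|I|$. Hence
$$\sum_Ip_I^2\le11\,\mathbb E\big(|T_1|+|T_{-1}|\big).\tag{22}$$

Condition on $\tilde\beta$. Group the dyadic intervals that contain one of its knots according to the leftmost knot they contain. This gives $N$ chains under inclusion, and $T_s$ is determined by its number of members in each chain. So the number of possible trees $T_s$ of size $r$ is at most
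$$\binom{r+N}{N}\le e^{c_1r/2}\big(1-e^{-c_1/2}\big)^{-N}=e^{c_1r/2+CN}.$$
By (20), $\Phi_{T_s}(s'(\varepsilon-e))=0$, and therefore $\Phi_{T_s}(s'\varepsilon)\le C\|e\|$. A union bound using (21) gives, for $r\ge C(N+\log n)$,
$$\mathbb P\big(|T_s|=r,\ \|e\|^2\le cr\ \big|\ \tilde\beta\big)\le e^{-c_1r/4}.$$
Thus $\mathbb E(|T_s|\mid\tilde\beta)\le C(R+N+\log n)$. Since $\mathbb EN\le\mathrm{df}$ by (6), the lemma follows from (22). ∎

### A.5. Proof of Lemma 5.

Let $G=|g|+|g'|+|\hat\beta^{[1]}|+|\hat\beta'^{[1]}|$, where each vector is placed at its locations in $\mathbb Z$ and extended by zero. By (8),
$$\|G\|\le C(\|e\|+\|e'\|+\Delta).$$
We claim that if $I$ is a singleton, or a dyadic interval that is not irregular, then
$$V_I(g)+V_I(g')\le C\,\mathrm{av}_{I^*}(G).\tag{23}$$

This is trivial when $|I|$ is bounded, so let $|I|$ be large compared with the constants in Lemma 1. Each estimate has knots of at most one sign in $11I$. By symmetry, we may assume that $\hat\beta'$ has no cluster there.

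By Lemma 1(c), each term in $D'g'=D'\hat\beta'-D'S'\hat\beta$ has a single weak sign on $9I$. Suppose that $D'g'$ has $k+2$ alternating entries on $9I$. Then $D'\hat\beta'$ and $D'S'\hat\beta$ must have the same sign $s$ there. At least $\lfloor k/2\rfloor+1$ of the alternating entries have sign $s$. These are knots of $\hat\beta'$ and no two are adjacent, so they form a cluster, a contradiction. Hence $D'g'$ has at most $k$ sign changes on $9I$, and Lemma 2 gives
$$V_{3I}(g')\le C\,\mathrm{av}_{9I}(g').$$

We turn to $g$. If $k=0$, then $\hat\beta'$ has no knot in $11I$. So $Dg=D\hat\beta$ on $9I$, and Lemma 2 applies directly. If $k\ge1$, write
$$g=-Sg'+(\hat\beta-SS'\hat\beta).$$
The map $S$ is local and reproduces constants, so $V_I(Sg')\le CV_{3I}(g')$. The map $SS'$ is local and reproduces linear functions, so each entry of $\hat\beta-SS'\hat\beta$ is bounded by a constant times the nearby variation of the slopes $\hat\beta^{[1]}$. Summing over $I$ and applying Lemma 2 with $a=1$ gives
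$$V_I(\hat\beta-SS'\hat\beta)\le CV_{3I}(\hat\beta^{[1]})\le C\,\mathrm{av}_{9I}(\hat\beta^{[1]}).$$
This proves (23). When both maps are the identity, $g=-g'$, and (23) holds with $G=|g|$.

For a nonempty tree $U$, let $\mathcal P(U)$ consist of the singletons in $U$ and the dyadic intervals outside $U$ whose parents are in $U$. These intervals are disjoint and cover $[1,n]$, and there are at most $2|U|$ of them. Let $T$ be the tree of irregular intervals. By (9), (23), Cauchy–Schwarz and (18),
$$|\langle\varepsilon,g\rangle|\le C\Big(\sum_{I\in\mathcal P(T)}Z_I^2\Big)^{1/2}\|G\|.\tag{24}$$

As in the analysis of dyadic CART [Donoho (1997)], we use that there are at most $4^r$ trees of size $r$. The variables $Z_I$ for disjoint intervals are independent. By (9), the variable
$$\Xi=\sum_U32^{-|U|}\exp\Big(c\sum_{I\in\mathcal P(U)}Z_I^2\Big)$$
therefore has expectation at most $\sum_{r\ge1}2^{-r}=1$. Keeping only the term $U=T$ gives $c\sum_{I\in\mathcal P(T)}Z_I^2\le M\log32+\Xi$. Since $M\ge1$, the sum in (24) has expectation at most $C\,\mathbb EM$. Cauchy–Schwarz completes the bound for $\langle\varepsilon,g\rangle$, and the bound for $\langle\varepsilon',g'\rangle$ is identical. ∎

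### A.6. Proof of Lemma 6.

Write $Q=Q_v$. We first show that every vector $b$ on the grid satisfies
$$\|b\|^2\le C\big(\|Qb\|^2+\|Db\|^2\big).\tag{25}$$
Any subinterval of $[1,n]$ of length $(k+1)K+2$ contains $k+1$ held-out points together with their neighbors. If $Db$ vanishes on it, then $b$ is a polynomial $q$ of degree at most $k$ there. If $Qb$ also vanishes, then $\{q(x-1)+q(x+1)\}/2$ has $k+1$ zeros. This polynomial has the same leading term as $q$, so $q=0$. Up to translation, there are finitely many such configurations. Equivalence of norms gives (25) on each, and we sum over the subintervals.

Next we bound $D\hat\beta$, using exponential weights in the manner of Agmon's estimates for elliptic equations. Split the indices into blocks of length $\ell$, a constant to be chosen. Constants written $C_\ell$ may depend on $\ell$, and those written $C$ do not.

For the block $W$ starting at $i_0$, let $\eta_i=e^{-|i-i_0|/\ell}$ and $\|b\|_\eta^2=\sum_i\eta_ib_i^2$. Let $\gamma$ be the value of $\mu$ at $z_{i_0}$, and put
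$$H=\|\hat\beta-\gamma\|_\eta,\qquad Y=\|y-\gamma\|_\eta,\qquad\Delta_W=\|\mu-\gamma\|_\eta.$$
By (5), $\lambda\sum_j\eta_j|(D\hat\beta)_j|=\langle D^T(\eta u),\hat\beta-\gamma\rangle$. The matrix $D$ is banded with bounded entries, so the $i$th entry of $D^T(\eta u)$ differs from $\eta_i(y_i-\hat\beta_i)$ by at most $C\lambda\eta_i/\ell$. Since $\sum_i\eta_i\le C\ell$, Cauchy–Schwarz gives
$$\lambda\sum_j\eta_j|(D\hat\beta)_j|+H^2\le\big(Y+C\lambda\ell^{-1/2}\big)H.$$
If $Y\le\lambda\ell^{-1/2}$, this shows that $\|(D\hat\beta)_W\|\le\|(D\hat\beta)_W\|_1\le C\ell^{-1/2}H$. Otherwise it shows that $H\le CY$, and so $\|(D\hat\beta)_W\|\le CH\le CY$. Using $H\le\|e\|_\eta+\Delta_W$ and $Y\le\|\varepsilon\|_\eta+\Delta_W$, we obtain in both cases
$$\|(D\hat\beta)_W\|^2\le\frac C\ell\|e\|_\eta^2+C\Delta_W^2+C\|\varepsilon\|_\eta^2\,1\big\{\|\varepsilon\|_\eta>\tfrac12\lambda\ell^{-1/2}\big\}.$$

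Now sum over the blocks. We have $\sum_W\|e\|_\eta^2\le C\|e\|^2$ and $\sum_W\Delta_W^2\le C_\ell\Delta^2$. A sixth moment bound shows that the last term has expectation at most $C_\ell\lambda^{-4}$. For $\lambda\ge1$ we have $\rho\le\lambda^2$, so Lemma 3(a) gives $n\lambda^{-4}\le C\lambda^{-2}(R+1)$. Apply (25) to $e$, and use $\|De\|\le\|D\hat\beta\|+C\Delta$. The result is
$$R\le C\,\mathbb E\|Qe\|^2+\frac C\ell R+C_\ell\Delta^2+C_\ell\lambda^{-2}(R+1).$$
Choose $\ell$ so that $C/\ell\le1/4$, and then $\lambda_1\ge1$ so that $C_\ell\lambda_1^{-2}\le1/4$. This proves the lemma for $\lambda\ge\lambda_1$.

For $\lambda<\lambda_1$, (5) gives $\|e-\varepsilon\|_\infty\le C\lambda_1$, so $R\le Cn$. Each $(Q\varepsilon)_i$ is $N(0,1/2)$, and hence
$$\mathbb E(Qe)_i^2\ge\mathbb E\big(|(Q\varepsilon)_i|-C\lambda_1\big)_+^2\ge c.$$
Since $|F_v|\ge cn$, it follows that $R\le C\,\mathbb E\|Qe\|^2$. ∎

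## References

Arnold, T. B. and Tibshirani, R. J. (2016). Efficient implementations of the generalized lasso dual path algorithm. *J. Comput. Graph. Statist.* **25** 1–27.

Bellec, P. C. (2018). The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

Chatterjee, S. and Jafarov, J. (2015). Prediction error of cross-validated Lasso. arXiv:1502.06291.

Chaudhuri, A. and Chatterjee, S. (2023). A cross-validation framework for signal denoising with applications to trend filtering, dyadic CART and beyond. *Ann. Statist.* **51**. arXiv:2201.02654.

Chetverikov, D., Liao, Z. and Chernozhukov, V. (2021). On cross-validated Lasso in high dimensions. *Ann. Statist.* **49** 1300–1317.

de Boor, C. (2005). Divided differences. *Surv. Approx. Theory* **1** 46–69.

Donoho, D. L. (1997). CART and best-ortho-basis: A connection. *Ann. Statist.* **25** 1870–1911.

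Guntuboyina, A., Lieu, D., Chatterjee, S. and Sen, B. (2020). Adaptive risk bounds in univariate total variation denoising and trend filtering. *Ann. Statist.* **48** 205–229.

Kim, S.-J., Koh, K., Boyd, S. and Gorinevsky, D. (2009). $\ell_1$ trend filtering. *SIAM Rev.* **51** 339–360.

Lecué, G. and Mitchell, C. (2012). Oracle inequalities for cross-validation type procedures. *Electron. J. Stat.* **6** 1803–1837.

Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: Discrete index set. *Ann. Statist.* **15** 958–975.

Mammen, E. and van de Geer, S. (1997). Locally adaptive regression splines. *Ann. Statist.* **25** 387–413.

Ortelli, F. and van de Geer, S. (2021). Prediction bounds for higher order total variation regularized least squares. *Ann. Statist.* **49** 2755–2773.

Schumaker, L. L. (2007). *Spline Functions: Basic Theory*, 3rd ed. Cambridge Univ. Press.

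Shen, Y., Han, Q. and Han, F. (2022). On a phase transition in general order spline regression. *IEEE Trans. Inform. Theory* **68**.

Tibshirani, R. J. (2014). Adaptive piecewise polynomial estimation via trend filtering. *Ann. Statist.* **42** 285–323.

Tibshirani, R. J. (2022). Divided differences, falling factorials, and discrete splines: Another look at trend filtering and related problems. *Found. Trends Mach. Learn.* **15** 694–846.

Tibshirani, R. J. and Taylor, J. (2011). The solution path of the generalized lasso. *Ann. Statist.* **39** 1335–1371.

Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. *Ann. Statist.* **40** 1198–1232.

van der Vaart, A. W., Dudoit, S. and van der Laan, M. J. (2006). Oracle inequalities for multi-fold cross validation. *Statist. Decisions* **24** 351–371.

Wang, Y.-X., Smola, A. and Tibshirani, R. J. (2014). The falling factorial basis and its statistical applications. In *Proceedings of the 31st International Conference on Machine Learning*.
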